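\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Multiplicity of solutions for singular-superlinear Schr\"odinger equations by minimization in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Alves, Santos and Silva that
$$-\Delta u+V(x)u=\lambda a(x)u^{-\gamma}+b(x)u^{p}\quad\mbox{in }\R^N,$$
where $b$ may change sign, has two positive solutions for all $\lambda>0$ up to and slightly beyond the Nehari extremal value. Each solution comes from minimizing a continuous function of two real variables over a fixed compact set, by the same argument below, at and beyond that value. The singular term is handled by showing that it is G\^ateaux differentiable at the minimizers. The proof also shows that the first solution is a ground state, and that both energies are continuous, on the whole range of $\lambda$.
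\end{abstract}

\section{Introduction}

This note concerns the problem
\begin{equation}\tag{$P_\lambda$}
-\Delta u+V(x)u=\lambda a(x)u^{-\gamma}+b(x)u^{p}\ \mbox{ in }\R^N,\qquad u>0,\qquad u\in X,
\end{equation}
where $N\ge3$, $0<\gamma<1<p<2^*-1$, $\lambda>0$, and $X=\{u\in H^1(\R^N):\int Vu^2<\infty\}$.

The competition between a sublinear and a superlinear term was studied on bounded domains by Ambrosetti--Brezis--Cerami \cite{ABC}. For a singular term, two solutions were obtained by Sun--Wu--Long \cite{SWL}, Haitao \cite{H} and Hirano--Saccon--Shioji \cite{HSS}. The usual variational route, based on Pohozaev's fibering method \cite{P}, is to minimize the energy on the two parts of the Nehari set. These parts are separated as long as $\lambda$ stays below the extremal value $\lambda_*$ of Il'yasov \cite{I}. Il'yasov--Silva \cite{IS} and Silva--Macedo \cite{SM} found solutions past such a value for $C^1$ functionals.

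In 2018, Alves--Santos--Silva \cite{ASS} did the same for $(P_\lambda)$. Their proof has three stages. They minimize on the Nehari set for $\lambda<\lambda_*$, and then pass to the limit $\lambda\uparrow\lambda_*$. For $\lambda>\lambda_*$ they minimize over subsets kept at a positive distance from the degenerate part of the Nehari set. Later, Ramos Quoirin--Silva \cite{RS} gave an abstract three-stage scheme for $C^1$ functionals with two degrees of homogeneity, and nonlocal singular problems were treated for $\lambda\le\lambda_*$ in \cite{SRS,SLS}. Our purpose is to replace the three stages by one minimization in the plane.

We keep the hypotheses of \cite{ASS}:
\begin{itemize}
\item[$(V)_0$] $V$ is continuous, $\inf V>0$, and one of the following holds: $(i)$ $V(x)\to\infty$ as $|x|\to\infty$; $(ii)$ $1/V\in L^1(\R^N)$; $(iii)$ $|\{V\le L\}|<\infty$ for every $L>0$;
\item[$(H)_1$] $0<a\in L^{2/(1+\gamma)}(\R^N)$, $b\in L^\infty(\R^N)$ and $b^+\neq0$;
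\item[$(H)_2$] if $b>0$ a.e.\ in $\R^N$, then $(a/b)^{1/(p+\gamma)}\notin X$.
\end{itemize}
The space $X$ is a Hilbert space for $(u,\psi)=\int(\nabla u\nabla\psi+Vu\psi)$, with norm $\|\cdot\|$. A \emph{solution} of $(P_\lambda)$ is a function $u\in X$, positive a.e., such that for every $\psi\in X$ one has $au^{-\gamma}\psi\in L^1(\R^N)$ and
$$(u,\psi)=\lambda\int au^{-\gamma}\psi+\int bu^p\psi .$$
It is a \emph{ground state} if it has least energy among all solutions, the energy being
$$\Phi_\lambda(u)=\frac12\|u\|^2-\frac{\lambda}{1-\gamma}A(u)-\frac1{p+1}B(u),\qquad A(u)=\int a|u|^{1-\gamma},\quad B(u)=\int b|u|^{p+1}.$$
Put
$$\nu=\frac{1+\gamma}{p-1},\qquad C_0=\Big(\frac{1+\gamma}{p+\gamma}\Big)^{\nu}\,\frac{p-1}{p+\gamma},\qquad \kappa=\frac{1-\gamma}2\Big(\frac{p+1}2\Big)^{\nu}.$$
Note that $\kappa<\frac{1-\gamma}{2}e^{(1+\gamma)/2}<1$. The two thresholds of \cite{ASS} are
\begin{equation}\label{thresholds}
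\lambda_*=C_0\inf_{u\in X,\ B(u)>0}\frac{\|u\|^{2(1+\nu)}}{A(u)B(u)^{\nu}},\qquad \hat\lambda=\kappa\lambda_* .
\end{equation}

The main result is Theorem 1.1 of \cite{ASS}, with items $c)$ and $d)$ slightly strengthened.

\begin{theorem}\label{T1}
Assume $(V)_0$, $(H)_1$ and $(H)_2$. There is $\epsilon>0$ such that, for every $\lambda\in\Lambda:=(0,\lambda_*+\epsilon)$, problem $(P_\lambda)$ has two distinct solutions $u_\lambda$ and $w_\lambda$ with the following properties:
\begin{itemize}
\item[$a)$] $\frac{d^2}{dt^2}\Phi_\lambda(tu_\lambda)\big|_{t=1}>0$ and $\frac{d^2}{dt^2}\Phi_\lambda(tw_\lambda)\big|_{t=1}<0$;
\item[$b)$] $\inf_{\lambda\in\Lambda}\|w_\lambda\|>0$;
\item[$c)$] $u_\lambda$ is a ground state and $\Phi_\lambda(u_\lambda)<0$ for every $\lambda\in\Lambda$, and $\|u_\lambda\|\to0$ as $\lambda\to0$;
\item[$d)$] $\lambda\mapsto\Phi_\lambda(u_\lambda)$ and $\lambda\mapsto\Phi_\lambda(w_\lambda)$ are continuous and strictly decreasing on $\Lambda$;
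\item[$e)$] $\Phi_\lambda(w_\lambda)$ is positive for $\lambda<\hat\lambda$, zero for $\lambda=\hat\lambda$, and negative for $\lambda>\hat\lambda$.
\end{itemize}
\end{theorem}

We also include a brief proof of the companion result, Theorem 1.2 of \cite{ASS}, which bounds $\epsilon$ from above.

\begin{theorem}\label{T2}
Assume in addition that $b>0$ on a bounded open set $\Omega\neq\emptyset$. Let $m=\min\{a,b\}$ and let
$$\lambda_1=\inf\Big\{\|\varphi\|^2\Big/\int_\Omega m\varphi^2:\ 0\ne\varphi\in C_c^\infty(\Omega)\Big\}$$
be the first Dirichlet eigenvalue of $-\Delta+V$ on $\Omega$ with weight $m$. Then $(P_\lambda)$ has no solution for $\lambda>\lambda^*:=C_0\lambda_1^{1+\nu}$, and $0<\lambda_*<\lambda^*$.
\end{theorem}

We make a few remarks on the method and its sources.
\begin{itemize}
\item[a)] On the ray through a unit vector $v$, the energy depends only on the point $(A(v),B(v))$ of the plane. We extend the two critical values on the ray to functions $j^\pm$ of this point, defined even when the ray misses the Nehari set. They are continuous, and differentiable at degenerate rays too. So we need no strong convergence of minimizing sequences, no limit of solutions as $\lambda\uparrow\lambda_*$, and no study of the degenerate Nehari set or of the distance to it.
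\item[b)] A single multiplier rule, Lemma \ref{rule}, gives every Euler--Lagrange equation in the proof. Its first step is the Fatou argument of \cite{SWL,HSS}. Its second step replaces the customary test functions $(u+s\psi)^+$ by dominated convergence. On bounded domains, dominated convergence was used in \cite{GST} to differentiate the singular term at functions with a pointwise lower bound; here no such bound is needed.
\item[c)] The idea of excluding degeneracy at $\lambda_*$ by comparing two Euler--Lagrange equations is taken from \cite[Corollary 2.1]{ASS}. The differentiability of $j^\pm$ is Danskin's envelope argument \cite{D}, familiar in the Nehari setting from \cite{SW}. The dependence on $\lambda$ follows as in Berge's maximum theorem \cite{B}. We prove all of these in the form needed.
\item[d)] In \cite{ASS}, the ground state property is stated for $\lambda\le\lambda_*$, and the energies are shown to be left-continuous for $\lambda<\lambda_*$. The stronger statements above need no extra work.
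\end{itemize}

Section 2 sets up the planar problem and the multiplier rule. Section 3 produces the two solutions for $\lambda\le\lambda_*$, and Section 4 goes beyond $\lambda_*$. The theorems are proved in Section 5.

The following conventions are used below:
\begin{itemize}
\item integrals without a domain are over $\R^N$, and $\|\cdot\|_q$ is the norm of $L^q(\R^N)$;
\item $S=\{v\in X:\|v\|=1\}$, and $z=(\alpha,\beta)$ is a point of $\Pi=[0,\infty)\times\R$;
\item $D^+=(0,\infty)\times\R$ and $D^-=(0,\infty)^2$;
\item a statement containing $\pm$ holds for each choice of sign.
\end{itemize}

\section{Planar structures associated to the energy functional}

Define
$$Z(v)=(A(v),B(v)),\qquad K=\{Z(v):\|v\|\le1\}\subset\Pi,\qquad R(z)=C_0^{-1}\alpha\,(\beta^+)^{\nu}.$$

\begin{lemma}\label{compact}
The map $Z$ is weakly sequentially continuous, $K$ is compact and meets $D^-$, and $\max_KR=1/\lambda_*\in(0,\infty)$.
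\end{lemma}

\begin{proof}
We first recall why $X$ embeds compactly in $L^2$ and $L^{p+1}$ (cf.\ \cite{BW}). Each of $(i)$, $(ii)$ implies $(iii)$. If $u_n\rightharpoonup0$ in $X$, then
$$\int u_n^2\le\int_{|x|\le r}u_n^2+\frac{\|u_n\|^2}{L}+\big|\{V\le L,\ |x|>r\}\big|^{2/N}\|u_n\|_{2^*}^2 .$$
Letting $n$, then $r$, then $L$ tend to infinity, and using the Rellich and Sobolev theorems, we get $u_n\to0$ in $L^2$. By interpolation, $u_n\to0$ in $L^{p+1}$.

Now $|A(u)-A(v)|\le\|a\|_{2/(1+\gamma)}\|u-v\|_2^{1-\gamma}$, and $B$ is of class $C^1$ on $L^{p+1}$. Hence $Z$ is weakly sequentially continuous and $K$ is compact. Since $b^+\ne0$ and $C_c^\infty\subset X$ is dense in $L^{p+1}$, some $v\in S$ has $B(v)>0$, so $K$ meets $D^-$. Finally, $R\circ Z$ is homogeneous of degree $1-\gamma+(p+1)\nu=2(1+\nu)$, so the last claim is \eqref{thresholds}.
\end{proof}

The next lemma is the only place where we differentiate $A$.

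\begin{lemma}\label{rule}
Let $0\le v\in S$ and $z=(\alpha,\beta)=Z(v)$. Let $F$ be real-valued near $z$ and differentiable at $z$, and put
$$\sigma=-(1-\gamma)\,\partial_\alpha F(z),\qquad\rho=-(p+1)\,\partial_\beta F(z).$$
Suppose that $\sigma>0$ and that $v$ is a local minimizer of $F\circ Z$ on $S$. Then $v>0$ a.e., and for every $\psi\in X$ we have $av^{-\gamma}\psi\in L^1$ and
\begin{equation}\label{EL}
(\sigma\alpha+\rho\beta)\,(v,\psi)=\sigma\int av^{-\gamma}\psi+\rho\int bv^p\psi .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\psi\in X$. For small real $s$, let $v_s=(v+s\psi)/\|v+s\psi\|$ and $d(s)=A(v+s\psi)-A(v)$. Since $d(s)\to0$ and $\|v+s\psi\|=1+s(v,\psi)+o(s)$, homogeneity gives
\begin{align*}
A(v_s)-\alpha&=d(s)-(1-\gamma)\,\alpha\,(v,\psi)\,s+o(s),\\
B(v_s)-\beta&=(p+1)\Big[\int bv^p\psi-\beta\,(v,\psi)\Big]s+o(s).
\end{align*}
Therefore
\begin{equation}\label{expand}
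0\le F(Z(v_s))-F(z)=\Big[(\sigma\alpha+\rho\beta)(v,\psi)-\rho\int bv^p\psi\Big]s-\frac{\sigma}{1-\gamma}\,d(s)+o\big(|s|+|d(s)|\big).
\end{equation}

First take $\psi\ge0$ and $s\downarrow0$. Then $d(s)\ge0$, and \eqref{expand} forces $d(s)=O(s)$ because $\sigma>0$. By Fatou's lemma,
$$\int_{\{\psi>0\}}av^{-\gamma}\psi<\infty,$$
where $v^{-\gamma}=+\infty$ on $\{v=0\}$. As $\psi\ge0$ is arbitrary and $a>0$, it follows that $v>0$ a.e. Applying the bound to $|\psi|$ gives $av^{-\gamma}\psi\in L^1$ for every $\psi\in X$.

Now let $\psi\in X$ be arbitrary. For every real $\xi$, the number $|1+\xi|^{1-\gamma}$ lies between $1$ and $|1+\xi|$, so $\big||1+\xi|^{1-\gamma}-1\big|\le|\xi|$. With $\xi=s\psi/v$ this reads
$$\big||v+s\psi|^{1-\gamma}-v^{1-\gamma}\big|\le|s|\,v^{-\gamma}|\psi| .$$
By dominated convergence, $d(s)=(1-\gamma)\,s\int av^{-\gamma}\psi+o(s)$ as $s\to0$ from either side. Inserting this in \eqref{expand} and using both signs of $s$ gives \eqref{EL}.
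\end{proof}

We turn to the fiber maps. For $z\in\Pi$ and $t\ge0$, let
$$f_z(t)=\frac{t^2}2-\frac{\alpha\,t^{1-\gamma}}{1-\gamma}-\frac{\beta\,t^{p+1}}{p+1},\qquad T=T(\alpha)=\Big(\frac{p+\gamma}{p-1}\,\alpha\Big)^{\frac1{1+\gamma}} .$$
Thus
\begin{equation}\label{fiber}
\Phi_\lambda(tv)=f_{(\lambda A(v),B(v))}(t)\qquad\mbox{for }v\in S .
\end{equation}
We cut each fiber at $T$ and define, for \emph{every} $z\in\Pi$,
$$j^+(z)=\min_{0\le t\le T}f_z(t),\qquad j^-(z)=\sup_{t\ge T}f_z(t).$$

\begin{proposition}\label{shape}
For $z\in D^\pm$, the extremum defining $j^\pm(z)$ is attained at exactly one point $t^\pm=t^\pm(z)>0$, and:
\begin{itemize}
\item[$(I)$] if $R(z)<1$, then $f_z'(t^\pm)=0$ and $\pm f_z''(t^\pm)>0$;
\item[$(II)$] if $R(z)=1$, then $t^\pm=T$, $f_z'(T)=0$ and $\beta T^{p-1}=\nu/(1+\nu)$;
\item[$(III)$] if $R(z)>1$, then $t^\pm=T$ and $f_z'<0$ on $(0,\infty)$.
\end{itemize}
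For $z\in D^+$, the function $f_z$ has no other critical points, and its only possible local maximum point in $(0,\infty)$ is $t^-$.
\end{proposition}

\begin{proof}
Write $f_z'(t)=t^p(g(t)-\beta)$, where $g(t)=t^{1-p}-\alpha t^{-p-\gamma}$. We have $g'>0$ on $(0,T)$, $g'<0$ on $(T,\infty)$, $g(0^+)=-\infty$ and $g(\infty)=0$. Moreover
$$g(T)=\frac{\nu}{1+\nu}\,T^{1-p},\qquad R(z)=\big(\beta^+/g(T)\big)^\nu .$$
If $R(z)<1$, the equation $g=\beta$ has one root in $(0,T)$. It has one root in $(T,\infty)$ if $\beta>0$, and none there otherwise. At these roots $f_z''=t^pg'$. If $R(z)\ge1$, then $f_z$ is strictly decreasing, and $f_z'$ vanishes only when $R(z)=1$ and $t=T$. All the claims follow.
\end{proof}

\begin{lemma}\label{j}
The functions $j^\pm$ have the following properties.
\begin{itemize}
\item[$a)$] $j^\pm:\Pi\to(-\infty,+\infty]$ is continuous, $j^+<0$ on $D^+$, and $j^-(z)<\infty$ exactly when $\beta>0$.
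\item[$b)$] If $z\in D^\pm$, $\alpha'>\alpha$ and $0<r<1$, then $j^\pm(\alpha',\beta)<j^\pm(\alpha,\beta)<j^\pm(r^{1-\gamma}\alpha,r^{p+1}\beta)$.
\item[$c)$] If $z\in D^\pm$ and $R(z)\le1$, then $j^\pm$ is differentiable at $z$, and
$$\nabla j^\pm(z)=-\Big(\frac{t^{1-\gamma}}{1-\gamma},\ \frac{t^{p+1}}{p+1}\Big),\qquad t=t^\pm(z).$$
\item[$d)$] If $z\in D^-$, then $j^-(z)$ has the same sign as $\kappa-R(z)$.
\end{itemize}
\end{lemma}

\begin{proof}
$a)$ The function $j^+(z)=\min_{0\le\tau\le1}f_z(\tau T)$ is continuous. It is negative on $D^+$, where $f_z(t)<0$ for small $t>0$. The function $j^-(z)=\sup_{s\ge0}f_z(T+s)$ is lower semicontinuous. It equals $+\infty$ where $\beta\le0$, so it is continuous at those points. Where $\beta>0$, we have $f_z(t)\to-\infty$ as $t\to\infty$, locally uniformly in $z$. There $s$ can locally be confined to a compact interval, so $j^-$ is finite and continuous.

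$b)$ Let $f_1<f_2$ on $(0,\infty)$ and $T_1\ge T_2$. If the extrema are attained at positive points, then
$$\min_{[0,T_1]}f_1<\min_{[0,T_2]}f_2,\qquad\max_{[T_1,\infty)}f_1<\max_{[T_2,\infty)}f_2 .$$
For the first inequality in $b)$, take $f_1=f_{(\alpha',\beta)}$, $T_1=T(\alpha')$, $f_2=f_z$, $T_2=T(\alpha)$. For the second, take $f_1=f_z$, $T_1=T(\alpha)$ and
$$f_2(t)=f_{(r^{1-\gamma}\alpha,\,r^{p+1}\beta)}(t/r)=f_z(t)+(r^{-2}-1)\frac{t^2}2,\qquad T_2=r\,T(r^{1-\gamma}\alpha).$$

$c)$ For $y=(y_1,y_2)\in D^\pm$ and $\tau>0$, consider the smooth function $G(\tau,y)=f_y(\tau T(y_1))$. Then $j^\pm(y)$ is the extremum of $G(\cdot,y)$ over an interval independent of $y$, namely $(0,1]$ or $[1,\infty)$. It is attained only at $\tau(y)=t^\pm(y)/T(y_1)$. Being unique and locally bounded, $\tau(y)$ is continuous in $y$. By extremality, $j^\pm(y)-j^\pm(z)$ lies between
$$G(\tau(z),y)-G(\tau(z),z)\qquad\mbox{and}\qquad G(\tau(y),y)-G(\tau(y),z).$$
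Both equal $\nabla_yG(\tau(z),z)\cdot(y-z)+o(|y-z|)$, so $\nabla j^\pm(z)=\nabla_yG(\tau(z),z)$. Since $R(z)\le1$, we have $f_z'(t^\pm)=0$. Hence the term containing $T'$ vanishes, which leaves the stated formula.

$d)$ Write $f_z(t)=\frac{t^{1-\gamma}}{1-\gamma}(h(t)-\alpha)$, where $h(t)=(1-\gamma)\big(\frac{t^{1+\gamma}}2-\frac{\beta t^{p+\gamma}}{p+1}\big)$. The maximum of $h$ is attained at $t^{p-1}=\frac{(1+\gamma)(p+1)}{2(p+\gamma)\beta}$ and equals $\kappa C_0\beta^{-\nu}=\kappa\alpha/R(z)$. If $R(z)>\kappa$, then $f_z<0$ on $(0,\infty)$, so $j^-(z)=f_z(t^-)<0$. If $R(z)\le\kappa$, then $\sup_{t>0}f_z\ge0$, with equality exactly when $R(z)=\kappa$. As $f_z(t)<0$ for small and for large $t$, this supremum is attained. By Proposition \ref{shape} it is attained at $t^-$, so it equals $j^-(z)$.
\end{proof}

\section{Multiplicity of solutions for $0<\lambda\le\lambda_*$}

For every $\lambda>0$, define
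$$J_\lambda^\pm(z)=j^\pm(\lambda\alpha,\beta),\qquad c_\lambda^\pm=\min_KJ_\lambda^\pm,\qquad M_\lambda^\pm=\{z\in K:J_\lambda^\pm(z)=c_\lambda^\pm\}.$$
The minima exist because $K$ is compact and $J^\pm_\lambda$ is continuous. Since $K$ meets $D^-$, Lemma \ref{j}\,$a)$ gives $c_\lambda^+<0$ and $c_\lambda^-<\infty$.

\begin{lemma}\label{min}
Let $\lambda>0$. Every $z\in M_\lambda^\pm$ lies in $D^\pm$ and has the form $z=Z(v)$ with $0\le v\in S$.
\end{lemma}

\begin{proof}
Write $z=Z(v)$ with $\|v\|\le1$. Replacing $v$ by $|v|$, we may assume $v\ge0$. We have $v\ne0$, since $J_\lambda^+(0,0)=0$ and $J_\lambda^-(0,0)=\infty$. Thus $\alpha>0$, and for the minus sign also $\beta>0$, because $c^-_\lambda<\infty$. If $r=\|v\|<1$, Lemma \ref{j}\,$b)$ would give $J_\lambda^\pm(Z(v/r))<J_\lambda^\pm(z)$, contradicting minimality.
\end{proof}

\begin{proposition}\label{sol}
Let $\lambda>0$, let $z=Z(v)\in M_\lambda^\pm$ with $0\le v\in S$, and put $t=t^\pm(\lambda\alpha,\beta)$. If $\lambda R(z)\le1$, then $u=tv$ solves $(P_\lambda)$ and $\Phi_\lambda(u)=c_\lambda^\pm$. If $\lambda R(z)<1$, then also $\pm\frac{d^2}{ds^2}\Phi_\lambda(su)\big|_{s=1}>0$.
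\end{proposition}

\begin{proof}
Note that $R(\lambda\alpha,\beta)=\lambda R(z)\le1$. By Lemma \ref{j}\,$c)$, Lemma \ref{rule} applies to $F=J_\lambda^\pm$, with $\sigma=\lambda t^{1-\gamma}$ and $\rho=t^{p+1}$. Since $f'_{(\lambda\alpha,\beta)}(t)=0$, we have $\sigma\alpha+\rho\beta=t^2$. Dividing \eqref{EL} by $t$ gives
$$(u,\psi)=\lambda\int au^{-\gamma}\psi+\int bu^p\psi\qquad\mbox{for all }\psi\in X.$$
The other claims follow from \eqref{fiber} and Proposition \ref{shape}.
\end{proof}

So we have two distinct solutions whenever
\begin{equation}\label{good}
\lambda R(z)<1\qquad\mbox{for all }z\in M_\lambda^+\cup M_\lambda^- .
\end{equation}

\begin{proposition}\label{upto}
Condition \eqref{good} holds for $0<\lambda\le\lambda_*$.
\end{proposition}

\begin{proof}
For $\lambda<\lambda_*$ this is immediate from $\max_KR=1/\lambda_*$. Suppose that it fails for $\lambda=\lambda_*$. Then some $z=Z(v)\in M_{\lambda_*}^\pm$, with $0\le v\in S$, satisfies $R(z)=1/\lambda_*$. In particular $\alpha,\beta>0$, and $v$ minimizes both $J_{\lambda_*}^\pm\circ Z$ and $-R\circ Z$ on $S$. Lemma \ref{rule} applies to both. In each case $\sigma,\rho>0$, and \eqref{EL} can be written as
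$$(v,\psi)=\frac{1-\theta}\alpha\int av^{-\gamma}\psi+\frac\theta\beta\int bv^p\psi,\qquad\theta=\frac{\rho\beta}{\sigma\alpha+\rho\beta}.$$
For $F=J_{\lambda_*}^\pm$, the preceding proof and Proposition \ref{shape}\,$(II)$ give
$$\theta=\beta t^{p-1}=\frac{\nu}{1+\nu}.$$
For $F=-R$, we have $\sigma\alpha=(1-\gamma)R(z)$ and $\rho\beta=(p+1)\nu R(z)$, so
$$\theta=\frac{p+1}2\cdot\frac\nu{1+\nu}.$$
These values differ because $p>1$. Subtracting the two identities, we get $av^{-\gamma}/\alpha=bv^p/\beta$ a.e. Hence $b>0$ a.e.\ and $(a/b)^{1/(p+\gamma)}=(\alpha/\beta)^{1/(p+\gamma)}v\in X$, contradicting $(H)_2$.
\end{proof}

\section{Multiplicity of solutions beyond $\lambda_*$}

The planar problem does not change its nature at $\lambda_*$, so only its continuity in $\lambda$ remains to be checked.

\begin{proposition}\label{beyond}
The functions $\lambda\mapsto c_\lambda^\pm$ are continuous and strictly decreasing on $(0,\infty)$. Moreover, there is $\epsilon>0$ such that \eqref{good} holds for $0<\lambda<\lambda_*+\epsilon$.
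\end{proposition}

\begin{proof}
If $\lambda'>\lambda$ and $z\in M_\lambda^\pm$, then $c_{\lambda'}^\pm\le J_{\lambda'}^\pm(z)<J_\lambda^\pm(z)=c^\pm_\lambda$ by Lemmas \ref{min} and \ref{j}\,$b)$.

Let $\lambda_n\to\lambda>0$ and $z_n\in M_{\lambda_n}^\pm$. Every subsequence has a further subsequence along which $z_n$ converges to some $z\in K$. Passing to the limit in $J_{\lambda_n}^\pm(z_n)\le J_{\lambda_n}^\pm(y)$, for $y\in K$, we find that $z\in M_\lambda^\pm$ and $c_{\lambda_n}^\pm\to c_\lambda^\pm$. This proves continuity.

If no $\epsilon$ existed, Proposition \ref{upto} would allow us to choose $\lambda_n\downarrow\lambda_*$ and, for one fixed sign, $z_n\in M_{\lambda_n}^\pm$ with $\lambda_nR(z_n)\ge1$. A limit point $z$ would lie in $M_{\lambda_*}^\pm$ and satisfy $\lambda_*R(z)\ge1$, contradicting Proposition \ref{upto}.
\end{proof}

\section{Proof of the theorems}

\begin{proof}[Proof of Theorem \ref{T1}]
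Take $\epsilon$ from Proposition \ref{beyond}. For $\lambda\in\Lambda$, choose a point in $M_\lambda^+$ and a point in $M_\lambda^-$. Lemma \ref{min} and Proposition \ref{sol} give solutions $u_\lambda$ and $w_\lambda$ with
$$\Phi_\lambda(u_\lambda)=c_\lambda^+,\qquad\Phi_\lambda(w_\lambda)=c_\lambda^- .$$
They satisfy $a)$, so they are distinct. Item $d)$ is part of Proposition \ref{beyond}.

To prove $b)$, let $\phi(s)=\Phi_\lambda(sw_\lambda)$. Since $\phi'(1)=0$ and $\phi''(1)<0$,
$$0>\gamma\phi'(1)+\phi''(1)=(1+\gamma)\|w_\lambda\|^2-(p+\gamma)B(w_\lambda).$$
As $B(w_\lambda)\le\|w_\lambda\|^{p+1}\max_K\beta$, this bounds $\|w_\lambda\|$ from below independently of $\lambda$.

For $c)$, we already know that $c_\lambda^+<0$. Also $\|u_\lambda\|=t^+\le T(\lambda\max_K\alpha)\to0$ as $\lambda\to0$. Let $u=tv$ be any solution, with $v\in S$ and $t>0$, and put $y=(\lambda A(v),B(v))$. Testing the equation with $u$ gives $f_y'(t)=0$, so $\Phi_\lambda(u)$ is $j^+(y)$ or $j^-(y)$ by Proposition \ref{shape}. Since
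$$j^-(y)\ge f_y(T)\ge j^+(y)\ge c_\lambda^+,$$
the solution $u_\lambda$ is a ground state.

For $e)$, note that $J_\lambda^-(z)$ has the sign of $\kappa-\lambda R(z)$ at every $z\in K$. This is Lemma \ref{j}\,$d)$ if $\beta>0$; otherwise $J_\lambda^-(z)=+\infty$ and $R(z)=0$. Both functions attain their minimum on $K$. Hence $c_\lambda^-$ has the sign of $\kappa-\lambda/\lambda_*$, which is the sign of $\hat\lambda-\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We use Picone's inequality, as in \cite{AH}. Let $u$ solve $(P_\lambda)$. For $\varphi\in C_c^\infty(\Omega)$ and $\delta>0$, test the equation with $\psi=\varphi^2/(u+\delta)\in X$. Pointwise,
$$\nabla u\nabla\psi=|\nabla\varphi|^2-\Big|\nabla\varphi-\frac{\varphi\nabla u}{u+\delta}\Big|^2\le|\nabla\varphi|^2,\qquad Vu\psi\le V\varphi^2 .$$
Also $\min_{t>0}(\lambda t^{-1-\gamma}+t^{p-1})=(\lambda/C_0)^{1/(1+\nu)}$. Therefore
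$$\|\varphi\|^2\ge\int_\Omega m\,(\lambda u^{-\gamma}+u^p)\,\psi\ge(\lambda/C_0)^{\frac1{1+\nu}}\int_\Omega m\varphi^2\,\frac u{u+\delta}.$$
Letting $\delta\to0$ gives $\lambda_1\ge(\lambda/C_0)^{1/(1+\nu)}$, that is, $\lambda\le\lambda^*$. By Theorem \ref{T1}, it follows that $\lambda^*\ge\lambda_*+\epsilon$.
\end{proof}

\end{document}
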